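\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{tikz}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\newcommand{\threepartition}{\textsc{3-Partition}\xspace}
\newcommand{\strippacking}{\textsc{Strip Packing}\xspace}

\title{Hardness of approximation for strip packing by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Strip packing asks how to arrange given rectangles in a strip of prescribed width using as little height as possible. Adamaszek, Kociumaka, Pilipczuk, and Pilipczuk proved that approximating this height within any factor below $12/11$ is NP-hard, even for polynomially bounded input data. Their reduction produces an exact tiling problem, whose solutions are then analyzed by means of a linear Diophantine equation without small nontrivial solutions.

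We give a shorter proof of their theorem. We delete one of their families of rectangles and encode the \threepartition instance in a different one. A single count of widths then shows that every packing of height less than $12$ leaves at most $n$ slots of width $B$ for the encoded numbers, where $n$ and $B$ are the required number of groups and their sum. Neither the Diophantine lemma nor an exact tiling is needed.
\end{abstract}

\section{Introduction}

An instance of \strippacking consists of a width $W\in\mathbb{N}$ and a list of rectangles with positive integer widths and heights. A \emph{packing of height $H$} places translated copies of all the rectangles in the box $[0,W]\times[0,H]$ so that they are pairwise disjoint, and the task is to make $H$ as small as possible. Throughout, rectangles are open, and a $w\times h$ rectangle has width $w$ and height $h$. Our proof applies whether or not the coordinates in a packing are required to be integers.

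\paragraph{Motivation.}
If the rectangles are jobs and the strip is a row of $W$ processors, then $H$ is the makespan of a schedule. In this setting it is reasonable to assume that $W$ is polynomial in the number of jobs. The usual reduction from \textsc{Partition}, which excludes ratios below $3/2$, needs exponentially large widths and says nothing about such instances. We would like to have a comparably transparent reason why they too are hard to approximate.

\paragraph{Related work.}
Approximation algorithms for the problem go back to Baker et al.~\cite{BCR80}, and Harren et al.~\cite{HJPS14} achieve the ratio $5/3+\varepsilon$ in polynomial time. For polynomially bounded data, Nadiradze and Wiese~\cite{NW16} obtained $7/5+\varepsilon$. This was lowered to $4/3+\varepsilon$ by G\'alvez et al.~\cite{GGIK16} and by Jansen and Rau~\cite{JR17}, and finally to $5/4+\varepsilon$ by Jansen and Rau~\cite{JR19}.

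On the negative side, Adamaszek et al.~\cite{AKPP17} proved the lower bound of $12/11$ for polynomially bounded data. Henning et al.~\cite{HJRS18} raised it to the optimal value $5/4$, using ideas from the work of Du and Leung~\cite{DL89} on parallel task scheduling. The stronger bound has a considerably longer proof, involving ten families of auxiliary rectangles and a sequence of lemmas on their positions and order.

\paragraph{Our results.}
We give a short proof of the theorem of Adamaszek et al. The only outside fact we use is the strong NP-completeness of \threepartition.

\begin{theorem}[\cite{AKPP17}]\label{thm:hardness}
It is NP-hard to distinguish \strippacking instances of optimum height at most $11$ from those of optimum height at least $12$, even when all numbers are written in unary. Hence, for each $\varepsilon>0$, finding a $(12/11-\varepsilon)$-approximation on such instances is NP-hard.
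\end{theorem}

Our construction is derived from that of~\cite{AKPP17}. From there we take the two staggered rows of rectangles of heights $4$ and $5$, the layer between them, and the idea of locating the vertical edges in the two rows. Considering the horizontal lines at one third and two thirds of the height is also a known device, used in the algorithms of~\cite{GGIK16,JR17}.

What changes is the way a partition is recovered from a packing. In~\cite{AKPP17} the input numbers are encoded by the \emph{lowest} rectangles, of height $1$. These are pinned down by showing that the box is tiled exactly, with three rectangles on each vertical line. The widths are chosen so that an equation $ax+by+z=0$ has no small nontrivial solution, and this property is used first to determine the two rows and then to analyze each maximal run of encoding rectangles. We discard the rectangles of height $1$ and encode the numbers by the \emph{tallest} rectangles of the middle layer. These fit only where both rows are low, so it suffices to bound the total length of such places. By averaging, it equals the total length of the places where both rows are high, and that is small because no middle rectangle fits there. We never need to determine the order of the rectangles.

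\section{Hardness of approximation for strip packing}

We reduce from \threepartition. The input consists of positive integers $s_1,\ldots,s_{3n}$ and $B$ with $\sum_i s_i=nB$ and $B/4<s_i<B/2$. The question is whether the $s_i$ can be split into $n$ groups of sum $B$ each (such groups are necessarily triples). This problem is NP-complete even when $B$ is bounded by a polynomial in $n$~\cite{GJ79}.

\paragraph{Construction.}
Let
\[
L:=(n+2)B \qquad\text{and}\qquad W:=(2n-1)L+B .
\]
The strip has width $W$, and there are two kinds of rectangles.
\begin{description}
\item[(side rectangles)] For each $h\in\{4,5\}$, we take $2n-1$ rectangles $L\times h$ and one rectangle $B\times h$.
\item[(middle rectangles)] We take $2n-1$ \emph{spacers} $(L-B)\times 2$ and, for each $i$, a \emph{solution rectangle} $s_i\times 3$.
\end{description}
All numbers are polynomial in $n$ and $B$, so the instance can be written in unary in polynomial time. The side rectangles of each height have total width $W$, while the middle rectangles have total width
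\begin{equation}\label{eq:middle}
(2n-1)(L-B)+nB=W-nB .
\end{equation}

The points of the form $kL$ and $kL+B$, for integers $k$, cut $[0,W]$ into open intervals that we call \emph{cells}. They alternate between \emph{narrow} cells $(kL,kL+B)$ and \emph{wide} cells $(kL+B,(k+1)L)$. There are $2n$ narrow cells of length $B$ and $2n-1$ wide cells of length $(n+1)B$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=1cm,y=0.32cm,font=\small]
% schematic drawing with L = 2.6 and B = 0.8
\foreach \k/\h in {0/4,1/5,2/4,3/5,4/4}{
  \draw (2.6*\k,0) rectangle node{$L\times\h$} (2.6*\k+2.6,\h);
  \draw[fill=black!10] (2.6*\k+0.8,\h) rectangle node{spacer} (2.6*\k+2.6,\h+2);
}
\draw (13,0) rectangle node[rotate=90]{$B\times 5$} (13.8,5);
\draw (0,7) rectangle node[rotate=90]{$B\times 4$} (0.8,11);
\foreach \k/\h in {0/5,1/4,2/5,3/4,4/5}{
  \draw (2.6*\k+0.8,11-\h) rectangle node{$L\times\h$} (2.6*\k+3.4,11);
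}
\foreach \k in {0,2,4}{
  \draw[fill=black!45] (2.6*\k,4) rectangle (2.6*\k+0.8,7);
  \draw (2.6*\k+0.23,4) -- (2.6*\k+0.23,7);
  \draw (2.6*\k+0.5,4) -- (2.6*\k+0.5,7);
}
\draw[thick] (0,0) rectangle (13.8,11);
\end{tikzpicture}
\caption{The packing of height $11$ for $n=3$ (widths not to scale). Each dark $B\times3$ slot holds one group of solution rectangles. The three $B\times 1$ gaps remain empty.}\label{fig:packing}
\end{figure}

\paragraph{From partition to packing.}
Suppose that the required groups exist. In the box $[0,W]\times[0,11]$, place one row of $2n$ side rectangles along the bottom and another along the top, each with heights $4,5,4,5,\ldots,4,5$ from left to right. The bottom row ends with the $B\times5$ rectangle and the top row begins with the $B\times4$ rectangle; see Figure~\ref{fig:packing}.

Over the $j$-th wide cell, the $j$-th bottom rectangle faces the $(j+1)$-st top one. This leaves a gap of height $11-4-5=2$, which we fill with a spacer. Over the $j$-th narrow cell, the $j$-th rectangles of the two rows face each other. The gap has height $1$ for even $j$ and height $3$ for odd $j$. We thus have $n$ free slots $B\times3$, and we put one group of solution rectangles in each.

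\paragraph{From packing to partition.}
Conversely, fix any packing of height $H<12$. The \emph{shadow} of a rectangle is its projection to the $x$-axis, an open interval.

\begin{claim}\label{cl:rows}
Each cell is contained in the shadows of two side rectangles and is disjoint from the shadows of all other side rectangles.
\end{claim}
\begin{proof}
A side rectangle has height at least $4>H/3$, so it meets one of the lines $y=H/3$ and $y=2H/3$. The rectangles meeting one horizontal line have total width at most $W$, and the side rectangles have total width $2W$. Hence every side rectangle meets exactly one of the two lines, and along each line the side rectangles lie end to end from $x=0$ to $x=W$.

Since $W$ is not a multiple of $L$, each line meets a side rectangle of width $B$. There are only two of these, so each line meets exactly one. Thus every vertical edge of a side rectangle has $x$-coordinate $kL$ or $kL+B$ for an integer $k$, and none falls inside a cell. Each of the two lines therefore contributes exactly one side rectangle over every cell.
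\cqed\end{proof}

The \emph{load} of a cell is the total height of the two side rectangles over it, so it is $8$, $9$, or $10$. As the rectangles meeting a vertical line have total height less than $12$, we obtain three restrictions:
\begin{itemize}
\item[(a)] the shadows of the middle rectangles are pairwise disjoint, since $8+2+2=12$;
\item[(b)] the shadow of a middle rectangle meets no cell of load $10$, since $10+2=12$;
\item[(c)] the shadow of a solution rectangle meets only cells of load $8$, since $9+3=12$.
\end{itemize}

\begin{claim}\label{cl:count}
At most $n$ cells have load $8$, and all of them are narrow.
\end{claim}
\begin{proof}
Let $\ell_j$ be the total length of the cells of load $j$. The area of the side rectangles is
\[
8\ell_8+9\ell_9+10\ell_{10}=4W+5W=9(\ell_8+\ell_9+\ell_{10}),
\]
so $\ell_8=\ell_{10}$. By (a), (b), and~\eqref{eq:middle}, the shadows of the middle rectangles cover length $W-nB$ outside the cells of load $10$. Therefore $\ell_8=\ell_{10}\le nB$. The claim follows, because a wide cell has length $(n+1)B$ and a narrow cell has length $B$.
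\cqed\end{proof}

By (c) and Claim~\ref{cl:count}, the shadow of a solution rectangle meets no wide cell, so it lies within a single narrow cell, which has load $8$. Group the numbers $s_i$ according to these cells. There are at most $n$ groups by Claim~\ref{cl:count}, and each has sum at most $B$ by (a). Since $\sum_i s_i=nB$, there are exactly $n$ groups and each has sum exactly $B$.

The optimum height is thus at most $11$ for a yes-instance of \threepartition and at least $12$ for a no-instance. A $(12/11-\varepsilon)$-approximation algorithm returns a height below $12$ precisely in the first case, and Theorem~\ref{thm:hardness} follows. \qed

\end{document}
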